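\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newcommand{\I}{{\rm i}}
\newcommand{\e}{\varepsilon}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\la}{\lambda}
\newcommand{\pp}{\mathsf{p}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fm}{\mathfrak{m}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
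\newtheorem{remark}[theorem]{Remark}

\title[Two non-intersecting directed polymers]{Free energy distribution for two non-intersecting directed polymers in $1+1$ dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, at every finite time $T$, the joint law of the continuum directed polymer partition functions with one path and with two non-intersecting paths. Equivalently, we find the joint one-point law of the top two curves of the KPZ line ensemble. The answer is a single integral of a Fredholm determinant. Its kernel is that of the polymer with boundary perturbations, with the Gamma factors of the perturbation inverted and their parameters made complex.

We then study the non-crossing probability $\pp$ of two polymers in a common medium. We prove the prediction of De Luca and Le Doussal that $\EE[\pp^m]\sim\Gamma(m)^4/(\Gamma(2m)T)$ as $T\to\infty$, and that $T$ times the law of $\pp$ converges on $(0,\infty)$ to $4K_0(2\sqrt y)^2\,dy/y$.
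\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

The results are stated in Sections~\ref{s:joint}, \ref{s:cross} and~\ref{s:pre}. We first describe the problem and the earlier work on it.

\subsection{Non-intersecting directed polymers in random media}
A directed polymer is a random path whose law is reweighted by the exponential of the energy it collects in a random medium. In the continuum model the path is a Brownian bridge and the medium is a space-time white noise. The partition function solves the stochastic heat equation with delta initial data, and its logarithm is the narrow wedge solution of the Kardar--Parisi--Zhang (KPZ) equation. The law of this free energy at a finite time was found in \cite{ACQ,CLR,Dot,SS} in terms of a Fredholm determinant.

O'Connell and Warren \cite{OW} replaced the single path by $d$ paths which may not intersect. This paper is about the law of their partition function $\cZ_d$ for $d=2$.

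\subsubsection*{The KPZ line ensemble}
The logarithms of the ratios $\cZ_d/\cZ_{d-1}$, suitably normalized, are the curves of the KPZ line ensemble of Corwin and Hammond \cite{CH}, as shown by Nica \cite{Nica}. The $\cZ_d$ are continuous and positive \cite{LW}, and the ensemble converges at large times to the Airy line ensemble (see \cite{AH} and its references). Integer moments are given by contour integrals \cite{BC,Nica}, but they grow too fast to determine the law. The multi-point formulas of \cite{NZ,Dim2} for discrete models concern the top curve only. To our knowledge no formula, rigorous or not, was available for the finite-time law of any curve below the first.

\subsubsection*{The non-crossing probability}
Take two independent polymers in the same medium, whose starting points and whose end points are a small distance $\eta$ apart. The probability that they do not cross is approximately $\eta^2\pp$, where $\pp$ is a constant multiple of $\cZ_2/\cZ_1^2$. De Luca and Le Doussal \cite{DL1,DL2} studied this random variable by the replica method. They predicted that all of its moments decay like $1/T$, with explicit constants, and deduced the tail of its law. Barraquand and Le Doussal \cite{BLD} later solved a stationary version of the model.

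\subsubsection*{Polymers with boundary perturbations}
Borodin, Corwin and Ferrari \cite{BCF} computed the Laplace transform of the one-path partition function in the presence of boundary perturbations, or \emph{spikes}. They did so by degenerating a formula for Macdonald measures. Each spike $b$ multiplies the kernel by $\Gamma(w-b)/\Gamma(z-b)$. Spikes $\beta$ on the opposite boundary, added in \cite{BCFV}, contribute $\Gamma(\beta-z)/\Gamma(\beta-w)$. In those works the spikes serve to change the initial data.

\subsubsection*{Contributions of this paper}
We use the spikes of \cite{BCF} to probe the unperturbed model. Our first contribution is the observation that \emph{removing} one spike from each boundary is a unitary transformation, and that it turns the top curve into a second order operator involving only the top two curves. Averaging over the imaginary part of the spike extracts the diagonal of the heat kernel of this operator. This gives the joint law of $\cZ_1$ and $\cZ_2$ at all times. Our second contribution is a proof of the predictions of \cite{DL2}.

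Two of the ideas involved have earlier sources. The determinant for complex specializations comes from Borodin's matching of Macdonald and Schur observables \cite{Bor}; see \cite{IMS} for the $q$-Whittaker case. The locality of our transformation is an instance of the principle that a Baxter operator acts as a B\"acklund transformation of the Toda chain \cite{PG}.

\subsection{The joint law of the first two free energies}\label{s:joint}

\begin{definition}
Fix $T>0$ and a space-time white noise $\mathscr W$. Let $R^{(d)}_n$ be the $n$-point space-time correlation function of $d$ Brownian bridges from $(0,0)$ to $(T,0)$, conditioned not to intersect. Set
\[
\cZ_d=(2\pi T)^{-d/2}\Big(1+\sum_{n\ge1}\int_{0<t_1<\dots<t_n<T}\int_{\R^n}R_n^{(d)}(t,x)\prod_{j=1}^n\mathscr W(dt_j,dx_j)\Big).
\]
The first two \emph{free energies} and the \emph{non-crossing probability} are
\[
H_1=\ln\cZ_1+\frac T{24},\qquad H_2=\ln\frac{\cZ_2}{T\cZ_1}+\frac T{24},\qquad \pp=e^{H_2-H_1}=\frac{\cZ_2}{T\cZ_1^2}.
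\]
\end{definition}

Up to the shift $T/24$, the variables $H_1$ and $H_2$ are the values at the origin of the top two curves of the KPZ line ensemble \cite{Nica}. We will use that $\cZ_2$ is positive with finite moments \cite{LW,Nica}, and that $\cZ_1$ has finite negative moments \cite{MF}. In particular all moments of $\pp$ are finite. We write $J_\nu,I_\nu,K_\nu$ for the Bessel functions and $\Psi$ for the Digamma function.

\begin{theorem}\label{t:main}
Let $\kappa_\nu(v)=v^{-1}e^{-2/v}I_\nu(2/v)$. For all $T>0$, $u>0$ and $\nu\ge0$,
\begin{equation}\label{e:main}
\EE\Big[\kappa_\nu\big(ue^{H_1}\big)\exp\big(-ue^{H_2}\big)\Big]=\int_\R\frac{dk}{2\pi}\,D\Big(u,\frac{1+\nu}2+\I k\Big).
\end{equation}
\end{theorem}

The Fredholm determinant $D$ is defined as follows.

\begin{definition}\label{d:D}
For $\Re\zeta\ge\frac12$ and any $\delta>0$ let
\[
\phi_\zeta(x)=\frac1{2\pi\I}\int_{\delta+\I\R}e^{Tz^3/6-xz}\,\frac{\Gamma(\zeta+z)}{\Gamma(\bar\zeta-z)}\,dz .
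\]
Then $D(u,\zeta)=\det(1-\mathcal K_{u,\zeta})_{L^2(\R_+)}$, where
\[
\mathcal K_{u,\zeta}(\eta,\eta')=\int_\R\frac{u}{u+e^{-x}}\,\overline{\phi_\zeta(x+\eta)}\,\phi_\zeta(x+\eta')\,dx .
\]
By Lemma~\ref{l:hankel} this operator is trace class and $0\le\mathcal K_{u,\zeta}\le1$. Hence $0\le D\le1$.
\end{definition}

\begin{remark}
Performing the integral over $x$, with $\Re z=-\Re w=\frac14$, gives
\[
\mathcal K_{u,\zeta}(\eta,\eta')=\iint\frac{dw\,dz}{(2\pi\I)^2}\,\frac{\pi u^{z-w}}{\sin\pi(z-w)}\,\frac{e^{Tz^3/6-z\eta'}}{e^{Tw^3/6-w\eta}}\,\frac{\Gamma(z+\zeta)}{\Gamma(w+\zeta)}\frac{\Gamma(\bar\zeta-w)}{\Gamma(\bar\zeta-z)} .
\]
Without the Gamma functions this is the kernel for $\EE\exp(-ue^{H_1})$. The two ratios are the reciprocals of the spike factors of \cite{BCF,BCFV}, with $b=-\zeta$ and $\beta=\bar\zeta$.
\end{remark}

Theorem~\ref{t:main} yields a joint Laplace transform, and also a formula for $\pp$ alone.

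\begin{corollary}\label{c:main}
\begin{itemize}
\item[(a)] If $u>0$ and $uv=4\sin^2(\omega/2)$ with $\omega\in\R$, then
\[
\EE\Big[e^{-H_1}\exp\big(-ve^{-H_1}-ue^{H_2}\big)\Big]=u\sum_{n\in\Z}e^{\I n\omega}\int_\R\frac{dk}{2\pi}\,D\Big(u,\frac{1+|n|}2+\I k\Big).
\]
These identities determine the law of $(H_1,H_2)$.
\item[(b)] For $\nu\ge1$,
\[
\EE\big[2\nu I_\nu(2\sqrt\pp)K_\nu(2\sqrt\pp)\big]=\int_0^\infty\frac{du}u\int_\R\frac{dk}{2\pi}\Big[D\Big(u,\frac\nu2+\I k\Big)-D\Big(u,\frac\nu2+1+\I k\Big)\Big].
\]
These identities determine the law of $\pp$.
\end{itemize}
\end{corollary}

\begin{remark}
The KPZ line ensemble is stationary in space after adding a parabola \cite{CH}, so these formulas apply at every location. We do not obtain the law of the third or lower curves.
\end{remark}

Section~\ref{s:red1} reduces Theorem~\ref{t:main} to two convergence statements, which are proved in Section~\ref{s:det1}.

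\subsection{The non-crossing probability at large times}\label{s:cross}
For large $T$ the gap $H_1-H_2$ is typically of order $T^{1/3}$, so $\pp$ is typically very small. Its moments come from the rare media in which the gap is of order one.

\begin{theorem}\label{t:cross}
As $T\to\infty$ the following hold.
\begin{itemize}
\item[(a)] For every integer $m\ge1$,
\[
\EE[\pp^m]=\frac{\Gamma(m)^4}{\Gamma(2m)}\,\frac1T+O(T^{-4/3}).
\]
\item[(b)] The measures $Ty\,\PP(\pp\in dy)$ converge weakly to $4K_0(2\sqrt y)^2\,dy$. In particular, for every $g\in\R$,
\[
T\,\PP(H_1-H_2\le g)\longrightarrow4\int_{-\infty}^gK_0(2e^{-x/2})^2\,dx .
\]
\end{itemize}
\end{theorem}

The leading term in (a) is the prediction of \cite{DL2}, written in our units. Section~\ref{s:red2} reduces the theorem to an asymptotic expansion, which is proved in Section~\ref{s:det2}.

\subsection{Fredholm determinant formula for $q$-Whittaker measures}\label{s:pre}
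Theorem~\ref{t:main} is the limit of an identity for random partitions.

\begin{definition}\label{d:q}
Let $q,c\in(0,1)$ and $N\ge2$. Let $P_\la,Q_\la$ be the Macdonald functions with parameters $(q,0)$, and let $\Y$ be the set of partitions. The \emph{$q$-Whittaker measure} is
\[
\PP(\la)=(c^2;q)_\infty^{N^2}\,P_\la(c,\dots,c)\,Q_\la(c,\dots,c),
\]
with $N$ variables in each function. Let $\Omega\in\ell^2(\Y)$ be the unit vector $\Omega(\la)=\sqrt{\PP(\la)}$. On finitely supported functions define
\[
(\sS f)(\la)=\sqrt{1-q^{\la_1-\la_2+1}}\;f(\la_1+1,\la_2,\la_3,\dots),\qquad
\sC_a=q^{-\la_2}+q^{-1}(\sS-a)^*\,q^{-\la_1}\,(\sS-a).
\]
\end{definition}

The operator $\sC_a$ moves only the first row, and its coefficients involve only the first two rows.

\begin{theorem}\label{t:q}
Let $a$ be complex with $0<|a|\le q$. Then $\sC_a$ is essentially self-adjoint. Let $f_n$ be the Laurent coefficients, on the unit circle, of
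\[
F(z)=\frac{(c/z;q)_\infty^N}{(cz;q)_\infty^N}\,\frac{(az;q)_\infty}{(\bar a/z;q)_\infty}.
\]
For $s>0$ define the matrix
\begin{equation}\label{e:B}
B(i,l)=\Big(\frac s{s+q^i}\Big)^{1/2}f_{i+l},\qquad i\in\Z+\tfrac12,\quad l\in\Z_{\ge0}+\tfrac12 .
\end{equation}
Then, with the second left-hand side understood as a quadratic form,
\begin{equation}\label{e:q}
\big\langle\Omega,(-sq^{1/2}\sC_a;q)_\infty^{-1}\,\Omega\big\rangle=\det(1-B^*B),\qquad
\langle\Omega,\sC_a\Omega\rangle=\sum_{n\in\Z}q^{-n}|f_n|^2 .
\end{equation}
\end{theorem}

This theorem is proved in Section~\ref{s:formula}.

\section{Laplace transform of the two-path partition function}\label{s:red1}

In this section we deduce Theorem~\ref{t:main} from two propositions, explain formally why they hold, and prove Corollary~\ref{c:main}.

Fix $T>0$ and write $\zeta=\frac{1+\nu}2+\I k$. For now assume $\nu\ge1$. We take $N\to\infty$ and $\e=\e_N\to0$ with
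\begin{equation}\label{e:scale}
\begin{gathered}
\theta=\sqrt{8N/T},\qquad q=e^{-\e},\qquad c=q^{\theta/2},\qquad a=q^{\bar\zeta},\\
L=(2N-1)\ln\e^{-1}-2N\Psi(\theta/2),\qquad s=u\e^{-1}e^{-L}.
\end{gathered}
\end{equation}
Note that $|a|\le q$. The rescaled objects are
\[
H_1^N=\e\la_1-L,\qquad H_2^N=\e\la_2-L+2\ln\e^{-1},\qquad \widehat\sC=\e^{-2}e^{-L}\sC_a .
\]
The first left-hand side in \eqref{e:q} equals $\langle\Omega,\Phi_N(\widehat\sC)\Omega\rangle$, where $\Phi_N(v)=(-u\e q^{1/2}v;q)_\infty^{-1}$. The functions $\Phi_N$ are decreasing and converge pointwise to $e^{-uv}$, so they converge uniformly on $[0,\infty)$.

\begin{proposition}\label{p:right}
If $\e_N$ tends to zero fast enough, then:
\begin{itemize}
\item[(a)] $(H_1^N,H_2^N)$ converges in law to $(H_1,H_2)$;
\item[(b)] for all $u>0$, $\nu\ge1$ and $k\in\R$, we have $\det(1-B^*B)\to D(u,\zeta)$, and $\langle\Omega,\widehat\sC\Omega\rangle$ stays bounded.
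\end{itemize}
\end{proposition}

The limit of $\widehat\sC$ involves the Bessel operator on $L^2(\R)$,
\[
\Lambda_\nu=e^{x/2}\big(-\partial_x^2+\nu^2/4\big)e^{x/2}.
\]
Its heat kernel is recalled in Section~\ref{s:bessel}. On the diagonal it equals $\kappa_\nu(ue^x)$.

\begin{proposition}\label{p:left}
There are a real random variable $H$ and a random unit vector $\psi\in L^2(\R)$ with the following properties.
\begin{itemize}
\item[(a)] For every Borel function $f\ge0$, $\ \EE\int f(x,H)|\psi(x)|^2dx=\EE f(H_1,H_2)$.
\item[(b)] Along a subsequence, for all $u>0$, $\nu\ge1$ and $k\in\R$,
\[
\langle\Omega,\Phi_N(\widehat\sC)\Omega\rangle\longrightarrow\EE\Big[e^{-ue^H}\big\langle e^{-\I kx}\psi,\,e^{-u\Lambda_\nu}e^{-\I kx}\psi\big\rangle\Big].
\]
\end{itemize}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Theorem~\ref{t:q} and the two propositions give, for $\nu\ge1$,
\begin{equation}\label{e:fixedk}
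D\Big(u,\frac{1+\nu}2+\I k\Big)=\EE\Big[e^{-ue^H}\big\langle e^{-\I kx}\psi,\,e^{-u\Lambda_\nu}e^{-\I kx}\psi\big\rangle\Big].
\end{equation}
Both sides extend holomorphically to $\Re\nu>-\frac12$. For the right side this follows from \eqref{e:heat} and \eqref{e:poisson}. For the left side, write $\mathcal K_{u,\zeta}=B_{\bar\nu}^*B_\nu$, where $B_\nu$ is the operator of Lemma~\ref{l:hankel} with $\sigma=1$, $r=-\ln u$, $\delta=\frac12$ and
\[
G(z)=e^{Tz^3/6}\,\Gamma\big(\tfrac{1+\nu}2+\I k+z\big)\big/\Gamma\big(\tfrac{1+\nu}2-\I k-z\big).
\]
By that lemma $B_\nu$ is holomorphic in $\nu$ in Hilbert--Schmidt norm. Hence \eqref{e:fixedk} holds for all $\nu\ge0$.

Let $h(x',x)$ be the kernel of $e^{-u\Lambda_\nu/2}$. By Tonelli's and Plancherel's theorems,
\begin{align*}
\int\frac{dk}{2\pi}\big\|e^{-u\Lambda_\nu/2}e^{-\I kx}\psi\big\|^2
&=\int dx'\int\frac{dk}{2\pi}\Big|\int h(x',x)\psi(x)e^{-\I kx}dx\Big|^2\\
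&=\iint h(x',x)^2|\psi(x)|^2\,dx\,dx'=\int\kappa_\nu(ue^x)|\psi(x)|^2dx .
\end{align*}
Integrate \eqref{e:fixedk} over $k$ and apply Proposition~\ref{p:left}(a). This gives \eqref{e:main}. Both sides are finite, since $\kappa_\nu(v)\le Cv^{-1/2}$.
\end{proof}

\subsection{Formal asymptotics for Propositions~\ref{p:right} and~\ref{p:left}}
The following heuristic is not used in the proofs. Put $z=e^{\e w}$ in $F$. The $N$-th powers become $(\Gamma(\theta/2-w)/\Gamma(\theta/2+w))^N$. The linear term of its logarithm is removed by the shift $L$, and the cubic term is $Tw^3/6$. The factors containing $a$ become $\Gamma(\zeta+w)/\Gamma(\bar\zeta-w)$. This produces $\phi_\zeta$.

On the other side of \eqref{e:q}, in the variable $x=H_1^N$ we have $\sS\approx1+\e\partial_x$ and $a\approx1-\e\bar\zeta$. Therefore $\widehat\sC$ should converge to
\begin{equation}\label{e:limop}
e^{H_2}+(-\partial_x+\zeta)\,e^x\,(\partial_x+\bar\zeta)=e^{H_2}+e^{\I kx}\Lambda_\nu e^{-\I kx}.
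\end{equation}
The vector $\psi$ is the limit of the square root of the conditional law of the first row, given the other rows.

\subsection{Proof of Corollary~\ref{c:main}}
For (a), use
\[
\sum_{n\in\Z}e^{\I n\omega}\kappa_{|n|}(y)=y^{-1}\exp\big(-4\sin^2(\omega/2)/y\big).
\]
The partial sums are bounded by $1/y$ and $\EE e^{-H_1}<\infty$, so we may sum \eqref{e:main} over $\nu=|n|$. The result is the Laplace transform of the law of $(e^{-H_1},e^{H_2})$, weighted by $e^{-H_1}$, on the open set $\{u,v>0,\ uv<4\}$. This determines the weighted law, and hence the law.

For (b), the recurrence for $I_\nu$ gives $\kappa_{\nu-1}(v)-\kappa_{\nu+1}(v)=\nu e^{-2/v}I_\nu(2/v)$. Subtract the two corresponding cases of \eqref{e:main} and integrate against $du/u$. With $v=ue^{H_1}$ we have $ue^{H_2}=v\pp$, and the first equality in \eqref{e:IK} gives the formula. By the second equality in \eqref{e:IK} and uniqueness of Laplace transforms, the formula determines $\EE J_0(y\sqrt\pp)$ for all $y\geq0$. This Hankel transform determines the law of $\pp$. \qed

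\section{Large time asymptotics of the non-crossing probability}\label{s:red2}

In this section we deduce Theorem~\ref{t:cross} from one expansion. Put $\sigma=(2/T)^{1/3}$ and
\[
M_T(\nu)=T\,\EE\big[1-2\nu I_\nu(2\sqrt\pp)K_\nu(2\sqrt\pp)\big],\qquad M_\infty(\nu)=\int_0^\infty t^2\coth(t/2)\,e^{-\nu t}dt .
\]

\begin{proposition}\label{p:exp}
For each $n\ge3$ there is a constant $C$ with the following property. For all large $T$ there are numbers $c_j(T)\in[-C,C]$ such that, for all $\nu\ge1$,
\[
\Big|M_T(\nu)-M_\infty(\nu)-\sigma\sum_{j=1}^{n-2}c_j(T)\nu^{-j}\Big|\le C\sigma\nu^{1-n}.
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{t:cross}]
We compare the expansions of $M_T$ and $M_\infty$ as $\nu\to\infty$, with $T$ fixed. Write $y=2\sinh(t/2)$ and $\pi_j(\nu)=\prod_{i=1}^j(\nu^2-i^2)^{-1}$. The Beta integral gives
\[
\nu\int_0^\infty y^{2j}e^{-\nu t}dt=(2j)!\,\pi_j(\nu),\qquad \nu>j.
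\]
By \eqref{e:IK}, $M_T(\nu)=T\nu\int_0^\infty\EE[1-J_0(2y\sqrt\pp)]e^{-\nu t}dt$. The remainder in the Taylor series of $J_0$ is bounded by the first omitted term, and $\pp$ has all moments. Hence
\begin{equation}\label{e:MT}
M_T(\nu)=\sum_{j=1}^m(-1)^{j-1}\binom{2j}j\,T\,\EE[\pp^j]\,\pi_j(\nu)+O_T(\nu^{-2m-2}).
\end{equation}

Next, $M_\infty(\nu)=\nu\int_0^\infty g\,e^{-\nu t}dt$, where $g=\int_0^tx^2\coth(x/2)\,dx$. We have $dg/dy=2t^2/y$. The power series of $\operatorname{arcsinh}^2$ gives $t^2=2\sum_{j\ge1}(-1)^{j-1}\frac{(j-1)!^2}{(2j)!}y^{2j}$ for $y<2$. Therefore
\[
g=\sum_{j\ge1}(-1)^{j-1}\frac{\gamma_j}{j!^2}\,y^{2j},\qquad\gamma_j=\frac{\Gamma(j)^4}{\Gamma(2j)} .
\]
By Watson's lemma, $M_\infty$ satisfies \eqref{e:MT} with $\gamma_j$ in place of $T\,\EE[\pp^j]$.

Apply Proposition~\ref{p:exp} with $n=2m+2$. The coefficients of $\nu^{-2},\dots,\nu^{-2m}$ in the two expansions differ by $O(\sigma)$. Since $\pi_j(\nu)=\nu^{-2j}(1+O(\nu^{-2}))$, this is a triangular system, and it gives $T\,\EE[\pp^j]=\gamma_j+O(\sigma)$ for $j\le m$. This proves (a).

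For (b), recall that $4\int_0^\infty y^{m-1}K_0(2\sqrt y)^2dy=\gamma_m$. So (a) says that all moments of $Ty\,\PP(\pp\in dy)$ converge to those of $4K_0(2\sqrt y)^2dy$. As $\gamma_m\le m^{2m}$, Carleman's condition for the Stieltjes moment problem holds, and weak convergence follows. For the last claim, integrate the bounded function $y^{-1}\mathbf 1_{y\ge e^{-g}}$.
\end{proof}

\subsection{Formal asymptotics for Proposition~\ref{p:exp}}
This paragraph is again only a guide. The function $r\mapsto D(e^{-r},\zeta)$ is a distribution function, and Corollary~\ref{c:main}(b) involves its mean. For large $T$ the relevant $z$ are of order $\sigma$, and up to a constant
\[
\ln\frac{\Gamma(\zeta+z)}{\Gamma(\bar\zeta-z)}=2\Re\Psi(\zeta)\,z+\I\Im\Psi'(\zeta)\,z^2+O(z^3).
\]
The linear term shifts the mean by $2\Re\Psi(\zeta)$. Completing the cube shows that the quadratic term shifts it by $2(\Im\Psi'(\zeta))^2/T$. The cubic term has a larger effect than this, but at first order it disappears after the integration over $k$. The integral of the quadratic contribution produces $M_\infty$.

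\section{Proof of Theorem~\ref{t:q}: the main formula}\label{s:formula}

We first prove a determinant formula for complex specializations. We then identify the effect of subtracting the variable $a$ from a specialization. For symmetric functions we refer to \cite[Chapter~VI]{Mac}.

\subsection{Coherent vectors}
Give the algebra of complex symmetric functions the Hermitian product in which multiplication by the power sum $p_m$ has adjoint $m(1-q^m)\partial_m$, where $\partial_m=\partial/\partial p_m$, and $\|1\|=1$. The $P_\la$ are orthogonal, with $\|P_\la\|^2=\prod_i(q;q)_{\la_i-\la_{i+1}}$. We identify the completion with $\ell^2(\Y)$ through the basis $e_\la=P_\la/\|P_\la\|$. Let $\cE$ be the self-adjoint operator of multiplication by $q^{-\la_1}$.

Call a complex specialization $\rho$ \emph{admissible} if $|p_m(\rho)|$ decays exponentially in $m$. Let $\Omega_\rho$ be the unit vector obtained by normalizing
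\[
\exp\Big(\sum_{m\ge1}\frac{p_m(\rho)\,p_m}{m(1-q^m)}\Big)=\sum_\la Q_\la(\rho)P_\la .
\]
The vector $\Omega$ of Definition~\ref{d:q} corresponds to $p_m(\rho)=Nc^m$.

\subsection{A Fredholm determinant for complex specializations}

\begin{proposition}\label{p:det}
Let $\rho$ be admissible, let $f_n$ be the Laurent coefficients of
\[
F_\rho(z)=\exp\Big(\sum_{m\ge1}\frac{p_m(\rho)z^m-\overline{p_m(\rho)}z^{-m}}{m(1-q^m)}\Big),
\]
and define $B$ by \eqref{e:B}. Then
\[
\big\langle\Omega_\rho,(-sq^{1/2}\cE;q)_\infty^{-1}\Omega_\rho\big\rangle=\det(1-B^*B),\qquad\langle\Omega_\rho,\cE\Omega_\rho\rangle=\sum_nq^{-n}|f_n|^2 .
\]
\end{proposition}

\begin{proof}
We follow \cite{Bor}. Consider Macdonald polynomials in $n$ variables with parameters $(q',q)$. The generating series of Macdonald's difference operators has eigenvalues $\prod_{i=1}^n(1+y\,q'^{\,\mu_i}q^{n-i})$. Applying it to the Cauchy kernel, and dividing by that kernel, gives an expression which does not involve $q'$. So the average of the eigenvalue is the same for the Hall--Littlewood measure ($q'=0$) and for the Schur measure ($q'=q$) with the same variables.

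Take $y=sq^{1/2-n}$ and divide by $\prod_{j\ge0}(1+sq^{1/2-n+j})$. Recall that the sets $\{\mu_i-i+\frac12\}$ and $\{j-\frac12-\mu_j'\}$ are complementary in $\Z+\frac12$. We obtain
\[
\EE_{\rm HL}\Big[\frac1{(-sq^{1/2-\mu_1'};q)_\infty}\Big]=\EE_{\rm Schur}\Big[\prod_{j\ge1}\frac1{1+sq^{j-1/2-\mu'_j}}\Big].
\]
This holds for any number of variables. It is therefore an identity of formal series in two sets of power sums.

Substitute $(-1)^{m-1}p_m(\rho)/(1-q^m)$ and its complex conjugate for the two sets, and put $\la=\mu'$. All series converge absolutely, by the Cauchy identities and the boundedness of the observables. By Macdonald's duality \cite[VI.5]{Mac}, the Hall--Littlewood measure becomes $|\Omega_\rho(\la)|^2$. The Schur measure becomes the Schur measure in $\la$ with power sums $p_m(\rho)/(1-q^m)$ and their conjugates.

By Okounkov's theorem \cite{Ok}, under the latter measure the points $\la_j-j+\frac12$ form a determinantal process. Since $|F_\rho|=1$ on the unit circle, its kernel is $\sum_{l}f_{i+l}\overline{f_{i'+l}}$, with $l\in\Z_{\ge0}+\frac12$. The observable is the product of $1-s/(s+q^i)$ over the points $i$. The matrix $B$ is Hilbert--Schmidt, because $\sum|f_n|^2=1$ and $f_n$ decays exponentially. Hence the average is $\det(1-BB^*)=\det(1-B^*B)$.

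For the second identity, subtract both sides of the first from $1$, divide by $s$ and let $s\downarrow0$. By convexity and monotone convergence, the left side tends to $\frac{q^{1/2}}{1-q}\langle\Omega_\rho,\cE\Omega_\rho\rangle$. The right side is asymptotic to $\|B\|_2^2/s$, which tends to $\frac{q^{1/2}}{1-q}\sum_nq^{-n}|f_n|^2$.
\end{proof}

\subsection{Removing a boundary perturbation}
For $|a|<1$ let $U_a$ be the unitary Weyl operator
\[
U_a=\exp\Big(\sum_{m\ge1}\Big(\bar a^m\partial_m-\frac{a^mp_m}{m(1-q^m)}\Big)\Big).
\]
Up to a positive constant, $U_a$ is the substitution $p_m\mapsto p_m+\bar a^m$ followed by multiplication by $\exp(-\sum_m\frac{a^mp_m}{m(1-q^m)})$. Thus $U_a\Omega_\rho$ is a unimodular multiple of $\Omega_{\rho-a}$, where $p_m(\rho-a)=p_m(\rho)-a^m$.

\begin{proposition}\label{p:local}
If $0<|a|\le q$, then $\sC_a$ is essentially self-adjoint and its closure is $U_a^*\cE U_a$.
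\end{proposition}

\begin{proof}
We use the free field form of Macdonald's first operator (see \cite{Sh}), transposed by duality. It states that $\cE=\eta_0$, where
\[
\eta(z)=\sum_{j\in\Z}\eta_jz^j=\exp\Big(\sum_{m\ge1}\frac{q^{-m/2}}mp_mz^m\Big)\exp\Big(\sum_{m\ge1}q^{-m/2}(1-q^m)\partial_mz^{-m}\Big).
\]
Note that $\eta_j^*=\eta_{-j}$. Moving $\eta(z)$ through the two factors of $U_a$ gives, on polynomials,
\[
\eta(z)U_a=U_a\,(1-q^{-1/2}\bar az)(1-q^{-1/2}a/z)\,\eta(z).
\]
The constant term of this identity is
\begin{equation}\label{e:conj}
\cE U_a=U_a\big[(1+q^{-1}|a|^2)\cE-q^{-1/2}(a\eta_1+\bar a\eta_{-1})\big].
\end{equation}
It holds in each homogeneous degree, and the right side maps polynomials into $\ell^2(\Y)$. So $U_a$ maps polynomials into the domain of $\cE$.

We now compute $\eta_1$. From $[\eta(z),p_1]=q^{-1/2}(1-q)z^{-1}\eta(z)$ we get $[\cE,p_1]=q^{-1/2}(1-q)\eta_1$. By the Pieri rule, $p_1$ adds one box to $\la$. Only a box in the first row contributes to $[\cE,p_1]$. Its coefficient is $1$ in the basis $P_\la$, and hence $\sqrt{1-q^{\la_1-\la_2+1}}$ in the basis $e_\la$. Therefore $[\cE,p_1]=(q^{-1}-1)\sS^*\cE$, so that
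\[
\eta_1=q^{-1/2}\sS^*\cE,\qquad\eta_{-1}=q^{-1/2}\cE\sS .
\]
Also $\sS^*\cE\sS=q^{1-\la_1}(1-q^{\la_1-\la_2})=q\cE-q^{1-\la_2}$. It follows that the bracket in \eqref{e:conj} is $\sC_a$. Thus $U_a^*\cE U_a$ is a self-adjoint extension of $\sC_a$.

It remains to show that there is only one such extension. The operator $\sC_a$ is a direct sum over $(\la_2,\la_3,\dots)$ of Jacobi matrices in $j=\la_1-\la_2\ge0$. Their off-diagonal entries are nonzero and of order $q^{-j}$. The sequence $\chi_j=a^j(q;q)_j^{-1/2}$ satisfies $\sS\chi=a\chi$, so it solves the recurrence $\sC_a\chi=q^{-\la_2}\chi$. The Wronskian of $\chi$ with an independent solution $\tilde\chi$ has constant nonzero modulus. That modulus is at most $C(|a|/q)^j(|\tilde\chi_j|+|\tilde\chi_{j+1}|)$. Since $|a|\le q$, we conclude that $\tilde\chi\notin\ell^2$. Each block is therefore in the limit point case, and is essentially self-adjoint \cite[Section~2.6]{Te}.
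\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:q}]
Take $p_m(\rho)=Nc^m$. By Proposition~\ref{p:local}, $\langle\Omega,g(\sC_a)\Omega\rangle=\langle\Omega_{\rho-a},g(\cE)\Omega_{\rho-a}\rangle$ for every Borel function $g\ge0$. Since $F_{\rho-a}=F$, Proposition~\ref{p:det} gives \eqref{e:q}.
\end{proof}

\section{Details in the proof of Theorem~\ref{t:main}}\label{s:det1}

\subsection{Proof of Proposition~\ref{p:right}(a)}
We pass through the log-gamma polymer. Let $w_{ij}$, $1\le i,j\le N$, be independent, with $1/w_{ij}$ Gamma distributed of shape $\theta$. The weight of a family of up-right paths is the product of the $w_{ij}$ over the sites it visits. Let $\tau_1$ be the total weight of the paths from $(1,1)$ to $(N,N)$. Let $\tau_2$ be the total weight of the disjoint pairs of paths from $(1,1),(1,2)$ to $(N,N-1),(N,N)$. We quote two results.

\begin{theorem}[{\cite[Section~4.2]{BC} with \cite{COSZ}; also \cite{MP}}]\label{t:qlim}
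Fix $N$ and $\theta$, and let $q=e^{-\e}$, $c=q^{\theta/2}$. As $\e\to0$,
\[
\big(\e\la_1-(2N-1)\ln\e^{-1},\ \e\la_2-(2N-3)\ln\e^{-1}\big)\Rightarrow\big(\ln\tau_1,\ \ln(\tau_2/\tau_1)\big).
\]
\end{theorem}

\begin{theorem}[\cite{CN}]\label{t:CN}
If $\theta=\sqrt{8N/T}$ and $N\to\infty$, then
\[
\big(\tau_1/\EE\tau_1,\ \tau_2/\EE\tau_2\big)\Rightarrow\big(\cZ_1/\EE\cZ_1,\ \cZ_2/\EE\cZ_2\big).
\]
\end{theorem}

The proof in \cite{CN} shows that the polynomial chaos kernels converge in $L^2$ for each number of paths. Both expansions are in the same weights, so the convergence is joint \cite{CSZ}. The joint convergence also follows from \cite{Wu} and \cite{Dim1}.

Counting paths, with the Lindstr\"om--Gessel--Viennot lemma for $\tau_2$, gives
\[
\EE\tau_1=\binom{2N-2}{N-1}(\theta-1)^{1-2N},\qquad
\EE\tau_2=\binom{2N-4}{N-2}^2\frac{2N-3}{(N-1)^2}\,(\theta-1)^{4-4N}.
\]
Since $\Psi(\theta/2)=\ln\frac{\theta-1}2+\frac1{6\theta^2}+O(\theta^{-3})$, Stirling's formula yields
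\[
e^{2N\Psi(\theta/2)}\,\EE\tau_1\to\frac{e^{T/24}}{\sqrt{2\pi T}},\qquad\frac{\EE\tau_2}{(\EE\tau_1)^2}\to\frac1T .
\]
As $\EE\cZ_d=(2\pi T)^{-d/2}$, Theorem~\ref{t:CN} shows that $(\ln\tau_1,\ln(\tau_2/\tau_1))$, with $2N\Psi(\theta/2)$ added to each entry, converges in law to $(H_1,H_2)$. Now take $\e_N$ so small that the two laws in Theorem~\ref{t:qlim} are within Prokhorov distance $1/N$. \qed

\subsection{Proof of Proposition~\ref{p:right}(b)}
Let $\Gamma_q(x)=(1-q)^{1-x}(q;q)_\infty/(q^x;q)_\infty$ and define
\[
G_N(w)=(1-q)^{-2\I k}F(e^{\e w})\,e^{-w(L+\ln\e)}=G^0_N(w)\,\frac{\Gamma_q(\zeta+w)}{\Gamma_q(\bar\zeta-w)},
\]
where
\[
G_N^0(w)=\Big(\frac{\Gamma_q(\theta/2-w)}{\Gamma_q(\theta/2+w)}\Big)^Ne^{2N\Psi(\theta/2)w}\Big(\frac\e{1-q}\Big)^{(2N-2)w}.
\]
The function $G_N^0$ does not depend on $u$ or $\zeta$. By Taylor's formula,
\[
N\big[\ln\Gamma(\theta/2-w)-\ln\Gamma(\theta/2+w)+2\Psi(\theta/2)w\big]\to Tw^3/6
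\]
locally uniformly. Also $\Gamma_q\to\Gamma$ locally uniformly away from the poles. So if $\e_N\le N^{-2}$ is small enough, then $G_N^0(w)\to e^{Tw^3/6}$, and
\[
G_N(w)\to G(w):=e^{Tw^3/6}\,\Gamma(\zeta+w)/\Gamma(\bar\zeta-w)\qquad\text{for }\Re w=\tfrac12 .
\]

On this line the functional equation of $\Gamma_q$ gives the modulus exactly:
\[
|G_N(\tfrac12+\I y)|^2=G_N^0(\tfrac12)^2\,\frac{|1-q^{\nu/2+\I(k+y)}|^2}{(1-q)^2}\Big(1+\frac{\sin^2(\e y/2)}{\sinh^2(\e(\theta-1)/4)}\Big)^{-N}.
\]
For $|y|\le\pi/\e$ and $\e\theta\le1$, the fraction in the last bracket is at least $y^2/\theta^2=Ty^2/(8N)$. For $N\ge4$ the last factor is then at most $(1+Ty^2/32)^{-4}$. Hence $|G_N(\frac12+\I y)|\le C(1+|y|)^{-3}$. Extending $G_N$ by zero for $|y|>\pi/\e$, we get $G_N\to G$ in $L^1$ and in $L^2$ of the line.

Put $x_n=\e n-L-\ln\e$ and
\[
g_N(x)=\frac1{2\pi}\int_\R G_N(\tfrac12+\I y)\,e^{-\I x_ny}dy\qquad\text{for }x\in[x_n,x_{n+1}),\ n\in\Z .
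\]
Computing $f_n$ on the circle $|z|=q^{-1/2}$ shows that $f_n=(1-q)^{2\I k}\e\,e^{-x_n/2}g_N(x_n)$. By Parseval's identity and the second formula in \eqref{e:q},
\[
\langle\Omega,\widehat\sC\Omega\rangle=\|g_N\|_2^2=\frac1{2\pi}\int|G_N(\tfrac12+\I y)|^2dy,
\]
which is bounded. Moreover $g_N$ converges pointwise to $g(x)=e^{x/2}\phi_\zeta(x)$, and $\|g_N\|_2\to\|g\|_2$. So $g_N\to g$ in $L^2(\R)$.

Let $m(x)=(u/(1+ue^x))^{1/2}$, a bounded function. Up to a constant phase,
\[
B(i,l)=\e\,m(x_i)\,e^{-\e l/2}g_N(x_i+\e l).
\]
View $\e^{-1}B$ as a step function on $\R\times\R_+$, constant on the $\e\times\e$ cell centered at $(x_i,\e l)$. This preserves the singular values of $B$. The step function converges in $L^2(\R\times\R_+)$ to
\[
m(x)e^{-\eta/2}g(x+\eta)=\Big(\frac u{u+e^{-x}}\Big)^{1/2}\phi_\zeta(x+\eta).
\]
Hence $B^*B\to\mathcal K_{u,\zeta}$ in trace norm, and the determinants converge. \qed

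\subsection{Proof of Proposition~\ref{p:left}}
Let $\la^-=(\la_2,\la_3,\dots)$. Define the random unit vector $\psi^N\in L^2(\R)$ by
\[
\psi^N(x)=\big(\e^{-1}\PP(\la_1=j\mid\la^-)\big)^{1/2}\qquad\text{for }\e j-L\le x<\e(j+1)-L .
\]
It lies in the space $V_N$ of such step functions which vanish to the left of $H_2^N-2\ln\e^{-1}$. The block of $\widehat\sC$ with a given $\la^-$ acts on $V_N$ as
\[
\widehat\sC_N=e^{H_2^N}+q^{-1}\nabla^*e^x\nabla,\qquad
\nabla f(x)=\e^{-1}\Big(\sqrt{1-q\e^2e^{H_2^N-x}}\,f(x+\e)-af(x)\Big),
\]
where $x$ runs over the lattice points. Therefore
\begin{equation}\label{e:blocks}
\langle\Omega,\Phi_N(\widehat\sC)\Omega\rangle=\EE\langle\psi^N,\Phi_N(\widehat\sC_N)\psi^N\rangle .
\end{equation}

\emph{Step 1: tightness.} Apply Proposition~\ref{p:right}(b) with $\zeta=1$. Finitely supported vectors form a core, so Fatou's lemma gives $\EE\|e^{x/2}\nabla\psi^N\|^2\le C$. On the event $H_2^N\le R$ and for $|x|\le R$, the square root in $\nabla$ is $1+O(\e^2)$, and $a=1+O(\e)$. Since $H_2^N$ is tight, the random variables
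\[
\e^{-1}\|\psi^N(\cdot+\e)-\psi^N\|_{L^2[-R,R]}
\]
are tight for each $R$. If such a quantity is at most $A$, then the step function $\psi^N$ satisfies $\|\psi^N(\cdot+h)-\psi^N\|_{L^2[2-R,R-2]}\le CA|h|^{1/2}$ for $|h|\le1$. In addition
\[
\EE\int_{|x|>R}|\psi^N|^2\le\PP(|H_1^N|>R-1),
\]
which is uniformly small for large $R$. By the Kolmogorov--Riesz criterion, $\psi^N$ is tight in the norm topology of $L^2(\R)$.

Pass to a subsequence and use Skorokhod's representation, so that $(H_2^N,\psi^N)\to(H,\psi)$ almost surely. The subsequence does not depend on $u$ or $\zeta$. Part (a) follows from Proposition~\ref{p:right}(a), first for bounded uniformly continuous $f$ and then in general.

\emph{Step 2: convergence of the operators.} Fix a sample point. Let $\sC$ be the operator \eqref{e:limop} with $H$ in place of $H_2$, and let $\Pi_N$ be the orthogonal projection on $V_N$. For $f\in C_c^\infty(\R)$ let $f_N\in V_N$ take the values of $f$ at the lattice points. The formula for $\nabla f$, read for all real $x$, converges to $f'+\bar\zeta f$ with all derivatives. The same holds for $\nabla^*$, with limit $-f'+\zeta f$. Hence $\widehat\sC_Nf_N\to\sC f$ in $L^2$, and so
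\[
(\widehat\sC_N+1)^{-1}\Pi_N(\sC+1)f\to f .
\]
Because $\nu\ge1$, the space $(\sC+1)C_c^\infty(\R)$ is dense (Section~\ref{s:bessel}). Thus $(\widehat\sC_N+1)^{-1}\Pi_N\to(\sC+1)^{-1}$ strongly. The function $e^{-uv}$ is a uniform limit on $[0,\infty)$ of polynomials in $(1+v)^{-1}$, and $\Phi_N(v)\to e^{-uv}$ uniformly. Therefore $\Phi_N(\widehat\sC_N)\Pi_N\to e^{-u\sC}$ strongly. Bounded convergence in \eqref{e:blocks} gives part (b). \qed

\section{Details in the proof of Theorem~\ref{t:cross}}\label{s:det2}

Here we prove Proposition~\ref{p:exp}. Fix $n\ge3$ and assume $\sigma\le\frac14$. Constants may depend on $n$, but not on $\sigma$ or $\zeta$.

\subsection{Perturbations of the Airy symbol}
Let $\mathcal X$ be the real Banach space of functions $b$ which are holomorphic on $0<\Re w<1$, continuous up to the boundary, purely imaginary on $\I\R$, and have finite norm
\[
\|b\|=\sup_{0\le\Re w\le1}|b(w)|(1+|w|)^{-2n-2}.
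\]
Call $b\in\mathcal X$ \emph{small} if $b(0)=0$ and $|b'(w)|\le\eta_0(1+|w|)$. The constant $\eta_0\le1$ is chosen below. The small functions form a convex set. For $\delta\in(0,1]$ put
\[
\varphi[g](x)=\int_{\delta+\I\R}g(w)e^{w^3/3-xw}\frac{dw}{2\pi\I},\qquad
B_r[g](x,\eta)=\frac{\varphi[g](x+\eta)}{(1+e^{(r-x)/\sigma})^{1/2}} .
\]
For small $b$ define
\[
\mathcal K=B_r[e^b]^*B_r[e^b],\qquad D_b(r)=\det(1-\mathcal K),\qquad\fm(b)=\int_\R\big(D_0(r)-D_b(r)\big)dr .
\]

\begin{lemma}\label{l:mean}
If $\eta_0$ is small enough, the following hold for all small $b$ and $\tilde b$.
\begin{itemize}
\item[(a)] $D_b$ increases from $0$ to $1$, and $\int|D_b-D_{\tilde b}|\,dr\le C\|b-\tilde b\|$.
\item[(b)] There are symmetric $j$-linear forms $\fm_j$ on $\mathcal X$, of norm at most $C$, such that
\[
\Big|\fm(b)-\sum_{j=1}^{n-1}\fm_j(b,\dots,b)\Big|\le C\|b\|^n .
\]
\item[(c)] $\fm_2(\I w^2,\I w^2)=1$.
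\end{itemize}
\end{lemma}

\begin{proof}
For small $b$ we have $|\Re b(\delta+\I y)|\le\delta(2+|y|)$, while $|e^{w^3/3}|=e^{\delta^3/3-\delta y^2}$ at $w=\delta+\I y$. Lemma~\ref{l:hankel} gives $0\le\mathcal K\le1$. It also gives, for $0\le j\le n$ and $b_i\in\mathcal X$,
\begin{equation}\label{e:HS}
\|B_r[b_1\cdots b_je^b]\|_2\le C_\delta e^{-\delta r}\|b_1\|\cdots\|b_j\|\qquad\text{for every }\delta\in(0,1].
\end{equation}
Plancherel's theorem on $\Re w=1$ shows that $\|\varphi[e^b]-\Ai\|_{L^2(\R_+)}\le C\eta_0$. Choose $\eta_0$ so that $\|\varphi[e^b]\|^2_{L^2(\R_+)}\ge c_0:=\frac12\|\Ai\|^2_{L^2(\R_+)}$. The equality in \eqref{e:hankel} then gives
\begin{equation}\label{e:trace}
\tr\mathcal K\ge c_0|r|\qquad\text{for }r\le0 .
\end{equation}
The operator $\mathcal K$ decreases in $r$. Together with \eqref{e:HS}, \eqref{e:trace} and $D_b\le e^{-\tr\mathcal K}$, this shows that $D_b$ increases from $0$ to $1$.

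Now differentiate $D_b(r)$ a total of $j$ times, $1\le j\le n$, along a segment of small functions. By the chain rule the result is the diagonal value of a symmetric $j$-linear form on $\mathcal X$. This form is a sum of derivatives of the determinant, evaluated on products of two operators of the type in \eqref{e:HS} (one of them adjoint). By Lemma~\ref{l:cauchy} its norm is at most
\[
C_\delta\big(e^{-2\delta r}+e^{-2n\delta r}\big)e^{-\frac12\tr\mathcal K}.
\]
Take $\delta=1$ for $r\ge0$, and $\delta=c_0/(8n)$ for $r\le0$. By \eqref{e:trace} the norm is at most $Ce^{-c_0|r|/4}$ in both cases. Taylor's formula, integrated over $r$, proves (a) and (b).

For (c), let $b=\I\alpha w^2$ with $\alpha$ real and small. Completing the cube shows that $\varphi[e^b](x)$ is a constant phase times $e^{\I\alpha x}\Ai(x-\alpha^2)$. The factor $e^{\I\alpha x}$ does not affect the determinant. So $D_b(r)=D_0(r-\alpha^2)$ and $\fm(b)=\alpha^2$.
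\end{proof}

\subsection{Proof of Proposition~\ref{p:exp}}
For $\Re\zeta\ge\frac12$ and $0\le\Re z\le\frac14$ set
\[
\ell(\zeta)=2\Re\Psi(\zeta),\qquad\beta_\zeta(z)=\ln\frac{\Gamma(\zeta+z)\Gamma(\bar\zeta)}{\Gamma(\bar\zeta-z)\Gamma(\zeta)}-\ell(\zeta)z,\qquad b_\zeta(w)=\beta_\zeta(\sigma w).
\]
Then $\beta_\zeta(0)=\beta_\zeta'(0)=0$ and $\beta_\zeta''(z)=\Psi'(\zeta+z)-\Psi'(\bar\zeta-z)$. This is uniformly bounded, so for large $T$ every $b_\zeta$ is small. Rescaling Definition~\ref{d:D} gives
\begin{equation}\label{e:rescale}
D(e^{-r},\zeta)=D_{b_\zeta}\big(\sigma(r-\ell(\zeta))\big).
\end{equation}
For $\Re y\ge\frac14$ and $j\ge1$ we have $|\Psi^{(j)}(y)|\le C_j|y|^{-j}$. Also $|\zeta|\le(1+4|z|)|\zeta+z|$, and likewise with $|\bar\zeta-z|$ on the right. Hence $|\beta_\zeta^{(j+1)}(z)|\le C_j(1+|z|)^j|\zeta|^{-j}$, and in the norm of $\mathcal X$
\begin{equation}\label{e:taylor}
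b_\zeta=\sum_{j=2}^n\sigma^j\,\frac{\Psi^{(j-1)}(\zeta)-(-1)^j\Psi^{(j-1)}(\bar\zeta)}{j!}\,w^j+O(\sigma^{n+1}|\zeta|^{-n}).
\end{equation}
In particular $\|b_\zeta\|\le C\sigma^2/|\zeta|$.

\emph{Step 1: the linear term cancels.} Let $\zeta=\frac\nu2+\I k$ with $\nu\ge1$. We have
\[
\ell(\zeta+1)-\ell(\zeta)=\frac{\nu}{\nu^2/4+k^2},\qquad(\beta_{\zeta+1}-\beta_\zeta)''(z)=\frac1{(\bar\zeta-z)^2}-\frac1{(\zeta+z)^2}.
\]
The first expression has integral $2\pi$ over $k$, and the second has integral $0$. The second also shows that $\|b_{\zeta+1}-b_\zeta\|\le C|\zeta|^{-2}$, and that $b_{\zeta+1}-b_\zeta$ is continuous in $k$ with values in $\mathcal X$. Consequently $\int\fm_1(b_{\zeta+1}-b_\zeta)\,dk=0$.

By \eqref{e:rescale} and Lemma~\ref{l:mean}(a),
\[
\int_\R|D(e^{-r},\zeta)-D(e^{-r},\zeta+1)|\,dr\le|\ell(\zeta+1)-\ell(\zeta)|+C\sigma^{-1}\|b_{\zeta+1}-b_\zeta\| ,
\]
which is integrable in $k$. So in Corollary~\ref{c:main}(b) we may integrate over $u=e^{-r}$ first. That integral equals $\ell(\zeta+1)-\ell(\zeta)+\sigma^{-1}(\fm(b_{\zeta+1})-\fm(b_\zeta))$. With $\mathfrak n(\zeta)=\fm(b_\zeta)-\fm_1(b_\zeta)$ and $T=2\sigma^{-3}$ we obtain
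\begin{equation}\label{e:Mn}
M_T(\nu)=2\sigma^{-4}\int_\R\frac{dk}{2\pi}\big(\mathfrak n(\zeta)-\mathfrak n(\zeta+1)\big).
\end{equation}

\emph{Step 2: expansion of the remaining terms.} Insert \eqref{e:taylor} in Lemma~\ref{l:mean}(b). The first term of \eqref{e:taylor} is $\sigma^2\Im\Psi'(\zeta)\,\I w^2$. By Lemma~\ref{l:mean}(c),
\[
\mathfrak n(\zeta)=\sigma^4\big(\Im\Psi'(\zeta)\big)^2+\sigma^5\,\mathfrak r(\zeta).
\]
Here $\mathfrak r$ is, up to $O(|\zeta|^{-n})$, a combination with bounded coefficients of products of at least two polygamma functions $\Psi^{(j)}$, $j\ge1$, of $\zeta$ or $\bar\zeta$. Each such function has an asymptotic series in $1/\zeta$ or $1/\bar\zeta$ without constant term. Therefore
\[
\mathfrak r(\zeta)=\sum_{2\le i+j<n}c_{ij}(T)\,\zeta^{-i}\bar\zeta^{-j}+O(|\zeta|^{-n}),\qquad|c_{ij}(T)|\le C .
\]
The integral of $\zeta^{-i}\bar\zeta^{-j}$ over $k$ is a constant times $(\Re\zeta)^{1-i-j}$. So the contribution of $\mathfrak r$ to \eqref{e:Mn} has the form $\sigma\sum_{j=1}^{n-2}c_j(T)\nu^{-j}+O(\sigma\nu^{1-n})$, with bounded $c_j(T)$.

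\emph{Step 3: the main term.} For $x>0$ we have $\Im\Psi'(x+\I k)=-\int_0^\infty\frac{te^{-xt}}{1-e^{-t}}\sin(kt)\,dt$. By Plancherel's theorem,
\[
2\int_\R\frac{dk}{2\pi}\Big[\big(\Im\Psi'(\zeta)\big)^2-\big(\Im\Psi'(\zeta+1)\big)^2\Big]=\int_0^\infty\frac{t^2e^{-\nu t}(1-e^{-2t})}{(1-e^{-t})^2}\,dt=M_\infty(\nu).
\]
This completes the proof. \qed

\section{Appendix}

\subsection{Bessel functions}\label{s:bessel}
The substitution $f(x)=e^{-x/2}g(y)$, $y=2e^{-x/2}$, identifies $L^2(\R,dx)$ with $L^2(\R_+,y\,dy/2)$. It turns $\Lambda_\nu$ into $-\partial_y^2-y^{-1}\partial_y+\nu^2y^{-2}$. For $\nu\ge1$ this operator is essentially self-adjoint on $C_c^\infty$ \cite[Theorem~X.10]{RS}. The Hankel transform diagonalizes it, and Weber's integral \cite[13.31]{Wat} gives the heat kernel
\begin{equation}\label{e:heat}
e^{-u\Lambda_\nu}(x,x')=\frac{\sqrt{\xi\xi'}}u\,e^{-(\xi+\xi')/u}\,I_\nu\Big(\frac{2\sqrt{\xi\xi'}}u\Big),\qquad\xi=e^{-x},\ \xi'=e^{-x'}.
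\end{equation}
For every real $\nu>-\frac12$ this formula defines a self-adjoint contraction semigroup, and for $\nu<1$ we take it as the definition of $e^{-u\Lambda_\nu}$. Poisson's integral for $I_\nu$ gives
\begin{equation}\label{e:poisson}
|I_\nu(y)|\le\frac{\Gamma(\Re\nu+\frac12)}{|\Gamma(\nu+\frac12)|}\,I_{\Re\nu}(y),\qquad y>0,\quad\Re\nu>-\tfrac12 .
\end{equation}
So \eqref{e:heat} is a locally bounded holomorphic family of operators on that half-plane. We also use the classical integrals \cite[Chapter~13]{Wat}, valid for $\nu,y>0$:
\begin{equation}\label{e:IK}
\int_0^\infty e^{-2/v-vy}I_\nu(2/v)\,\frac{dv}v=2I_\nu(2\sqrt y)K_\nu(2\sqrt y)=\int_0^\infty J_0\big(4\sqrt y\sinh\tfrac t2\big)e^{-\nu t}dt .
\end{equation}

\subsection{Two lemmas on Fredholm determinants}

\begin{lemma}\label{l:hankel}
Let $\delta,\sigma>0$ with $2\delta\sigma\le1$, let $r\in\R$, and let $G\in L^1\cap L^2(\delta+\I\R)$. Put $\phi(x)=\frac1{2\pi\I}\int_{\delta+\I\R}G(z)e^{-xz}dz$. Let $B:L^2(\R_+)\to L^2(\R)$ have kernel $(1+e^{(r-x)/\sigma})^{-1/2}\phi(x+\eta)$. Then
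\begin{equation}\label{e:hankel}
\|B\|_2^2=\int_\R\sigma\ln\big(1+e^{(x-r)/\sigma}\big)|\phi(x)|^2dx\le\frac{e^{-2\delta r}}{4\pi\delta}\int_\R|G(\delta+\I y)|^2dy .
\end{equation}
Suppose also that $G$ is holomorphic on $0<\Re z<\delta$, continuous and polynomially bounded on the closed strip, and of modulus one on $\I\R$. Then $\|B\|\le1$.
\end{lemma}

\begin{proof}
The equality follows by integrating over $\eta$ with $x+\eta$ fixed. For the inequality, use $\ln(1+y)\le y^\alpha/\alpha$ with $\alpha=2\delta\sigma$, and then Plancherel's theorem. For $f\in C_c^\infty(\R_+)$ let $\hat f(z)=\int e^{-\eta z}f(\eta)\,d\eta$. Then
\[
\int\phi(x+\eta)f(\eta)\,d\eta=\frac1{2\pi\I}\int_{\delta+\I\R}G(z)\hat f(z)e^{-xz}dz.
\]
Moving the contour to $\I\R$ shows that this function of $x$ has $L^2$ norm $\|f\|$.
\end{proof}

\begin{lemma}\label{l:cauchy}
Let $0\le\mathcal K\le1$ be trace class. The $j$-th derivative of $X\mapsto\det(1-\mathcal K+X)$ at $X=0$, as a $j$-linear form on trace class operators, has norm at most $C_je^{-\frac12\tr\mathcal K}$.
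\end{lemma}

\begin{proof}
Carleman's inequality \cite{Sim} states that $|\det(1+Y)|\le\exp(\Re\tr Y+\frac12\|Y\|_2^2)$. If $\|X\|_1\le1$, then $\|X-\mathcal K\|_2^2\le\tr\mathcal K+3$. Hence $|\det(1-\mathcal K+X)|\le e^{5/2}e^{-\frac12\tr\mathcal K}$. Cauchy's estimates finish the proof.
\end{proof}

\end{document}
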